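\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Additive decompositions of binary forms]{Lattice points in thin shells and\\ additive decompositions of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which binary forms of degree at least $4$ and non-zero discriminant have a set of positive values that is, up to finitely many elements, a sum of two infinite sets. They are the positive definite diagonal forms. For every $k\geq 4$, we also show that the set of sums of two $k$-th powers has only its obvious decomposition.

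Both results come from an inverse theorem with a power saving. If a sum of two infinite sets lies among the values of such a form and has nearly the largest possible growth exponent, then all large elements of each summand lie in two polynomial sequences.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Ostmann's problem for the values of binary forms. We show that, in degree at least $4$, such a set splits into two infinite summands only when the form itself splits.

\medskip
Write $\cA\sim\cB$ if two sets differ in finitely many elements. Ostmann~\cite{O} conjectured that no sumset $\cA+\cB$ with $|\cA|,|\cB|\geq2$ agrees with the primes in this sense. Elsholtz~\cite{E} and Elsholtz and Harper~\cite{EH} showed that both summands would have about $\sqrt x$ elements up to $x$, and a proof of the conjecture was recently announced in~\cite{OAI}.

Elsholtz and Stadlmann~\cite{ES} took up the same question for the values of $x^2+y^2$. They found uncountably many decompositions, and proved that the counting function of every summand lies between constant multiples of $\sqrt x(\log x)^{-9/2}$ and $\sqrt x(\log x)^4$.

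\medskip
Beyond the size of the summands, one would like to know what they are. The inverse sieve conjectures of Helfgott and Venkatesh~\cite{HV} and Green and Harper~\cite{GH} suggest that they should be values of polynomials, and that this should remain true after a small power of $x$ is lost in their size. (See~\cite{CMPY} for recent progress on these conjectures.) We prove a conclusion of this kind for binary forms of higher degree.

\subsection{Decompositions of binary forms}
Throughout, $F\in\Z[x,y]$ is a binary form of degree $d\geq4$ and non-zero discriminant which takes some positive value. We put
$$\cV=\{F(z):z\in\Z^2,\ F(z)>0\}.$$

\begin{thm}\label{thm:forms}
There are infinite sets $\cA,\cB\subseteq\Z$ with $\cA+\cB\sim\cV$ if and only if $d$ is even and $F$ is $\mathrm{GL}_2(\Z)$-equivalent to $\alpha x^d+\beta y^d$ for some positive integers $\alpha,\beta$.

If $F$ is irreducible or positive definite, then $\cA+\cB\sim\cV$ is impossible with $2\leq|\cA|<\infty$.
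\end{thm}

For example, the positive values of $x^4-2y^4$, of $x^4+x^2y^2+y^4$ and of $x^5+2y^5$ are asymptotically indecomposable. For sums of two powers we can list all decompositions.

\begin{thm}\label{thm:powers}
Let $k\geq4$ and $\cS=\{u^k:u\in\Z,\ u\geq0\}$. Let $\cA,\cB\subseteq\Z$ with $|\cA|,|\cB|\geq2$.
\begin{enumerate}
\item We have $\cA+\cB=\cS+\cS$ if and only if $\cA=\cS+t$ and $\cB=\cS-t$ for some $t\in\Z$.
\item We have $\cA+\cB\sim\cS+\cS$ if and only if $\cA=(\cS\setminus E_1)+t$ and $\cB=(\cS\setminus E_2)-t$ for some $t\in\Z$ and some disjoint finite sets $E_1,E_2\subseteq\cS$.
\end{enumerate}
\end{thm}

Both theorems rest on an inverse theorem in which the sumset may miss almost all of $\cV$.

\begin{defn}\label{def:W}
Call $F$ \emph{diagonalisable} if $F=\alpha\ell_1^d+\beta\ell_2^d$, where $\alpha,\beta\in\Q$ and each $\ell_i$ is a linear form with coprime integer coefficients. In this case set
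$$\cW=\{\alpha u^d:u\in\Z\}\cup\{\beta u^d:u\in\Z\}.$$
If $F$ is not diagonalisable, set $\cW=\emptyset$.
\end{defn}

The Hessian of $\alpha\ell_1^d+\beta\ell_2^d$ is a non-zero multiple of $(\ell_1\ell_2)^{d-2}$, so $\cW$ depends only on $F$.

\begin{thm}\label{thm:inverse}
There is $\varepsilon=\varepsilon(F)>0$ with the following property. Let $\cA,\cB\subseteq\Z$ be infinite. Suppose that $(\cA+\cB)\setminus\cV$ is finite and that
\begin{equation}\label{eq:growth}
|(\cA+\cB)\cap[1,x]|\geq x^{(2-\varepsilon)/d}\quad\mbox{for all large }x.
\end{equation}
Then $F$ is diagonalisable, and there is $t\in\Q$ such that $\cA\setminus(\cW+t)$ and $\cB\setminus(\cW-t)$ are finite.
\end{thm}

For comparison, $\cV$ itself has $O(x^{2/d})$ elements up to $x$.

\subsection{An estimate for short intervals}
If $b\in\cB$ is large, then $b+(\cA\cap[0,y])$ is a cluster of elements of $\cV$ in a short interval. We expect it to have about $y^{1/d}$ elements. The next theorem describes the clusters of this size.

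\begin{thm}\label{thm:short}
There are constants $\rho,\delta\in(0,1)$, depending on $F$, such that the following holds for all large $n$. There are $O(1)$ numbers $w_i\in\cW$, each of size $O(n)$, with
$$\Big|\big(\cV\cap[n,n+n^\rho]\big)\setminus\bigcup_i(\cW+w_i)\Big|\leq n^{(\rho-\delta)/d}.$$
\end{thm}

\subsubsection{Comparison with sieve methods}
If $F$ is irreducible or definite, there are many primes $p$ for which $p\mid F(z)$ implies $p^2\mid F(z)$. The summands then obey the residue class restrictions studied in~\cite{ES}. However, the resulting large sieve bounds do not go below $\sqrt x$, and for $d\geq4$ the whole set $\cV$ is already that small. We use these restrictions only to exclude finite summands.

\subsubsection{Comparison with polynomials in one variable}
Hu and Yip~\cite{HY} proved that the values of a non-linear polynomial in one variable stay indecomposable under small perturbations. Their general criterion would apply to $\cV$ if each non-zero difference occurred $o(x^{1/d})$ times in $\cV\cap[1,x]$. This fails for diagonal forms, and we do not know it for general forms of small degree. Our argument needs no such bound.

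\subsubsection{Comparison with classical lattice point estimates}
The tools behind Theorem~\ref{thm:short} are classical. A curved arc of size $M$ has $O(M^{2/3})$ lattice points on or very near it; see Jarn\'ik~\cite{J} and Branton and Sargos~\cite{BS}. This exponent is enough for $d\geq5$. It is exactly critical for $d=4$, where we use van der Corput's method for going below $2/3$.

\subsection{Additional context}
We do not prove the inverse sieve conjectures, and our results do not cover degrees $2$ and $3$. For $d=2$ the clusters above are sparser than $\cV$ itself. For $d=3$ our method would need a lattice point bound below $M^{1/2}$, which we cannot prove.

\subsection{Structure of the paper}
Section~\ref{sec:short} proves Theorem~\ref{thm:short}. Section~\ref{sec:inverse} deduces Theorem~\ref{thm:inverse} by passing information between scales. Section~\ref{sec:class} proves Theorems~\ref{thm:forms} and~\ref{thm:powers}.

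\subsection{Notation}
We write $\cA(y)=|\cA\cap[0,y]|$ and $e(\theta)=\exp(2\pi i\theta)$. The distance from $\theta$ to $\Z$ is $\|\theta\|$, and $v_p$ is the $p$-adic valuation. Implied constants may depend on $F$, and in Sections~\ref{sec:inverse} and~\ref{sec:class} also on $\cA$ and $\cB$.

\subsection{Standard results}
The first lemma collects Theorems 5.9, 5.13 and 4.9 of~\cite{T}.

\begin{lemma}[van der Corput]\label{lem:vdc}
Let $\phi$ be a smooth real function on an interval $I$ of length at most $N$, where $N\geq1$. Let $S=\sum_{x\in I\cap\Z}e(\phi(x))$.
\begin{enumerate}
\item If $|\phi''|\asymp\lambda_2$, then $S\ll N\lambda_2^{1/2}+\lambda_2^{-1/2}$.
\item If $|\phi^{(5)}|\asymp\lambda_5$, then $S\ll N\lambda_5^{1/30}+N^{7/8}\lambda_5^{-1/30}$.
\item If $|\phi''|\asymp\lambda_2$ and $\phi'''\ll\lambda_3$, and $x_\nu$ is defined by $\phi'(x_\nu)=\nu$, then
$$S=e(\pm\tfrac18)\sum_{\nu\in\phi'(I)\cap\Z}\frac{e(\phi(x_\nu)-\nu x_\nu)}{|\phi''(x_\nu)|^{1/2}}+O\big(\lambda_2^{-1/2}+\log(2+N\lambda_2)+N(\lambda_2\lambda_3)^{1/5}\big).$$
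\end{enumerate}
\end{lemma}

We also use the following consequence of the positivity of the Fej\'er kernel. For a finite set $X$, a real function $\phi$ and $H\geq1$,
\begin{equation}\label{eq:fejer}
\#\{x\in X:\|\phi(x)\|\leq C/H\}\ll_C\frac{|X|}{H}+\max_{1\leq h\leq H}\Big|\sum_{x\in X}e(h\phi(x))\Big|.
\end{equation}

\begin{lemma}[Divisor bound]\label{lem:divisor}
Let $G\in\Q[x,y]$ be a binary form with two non-proportional complex linear factors. For $c\neq0$ and $\eta>0$, the equation $G(x,y)=c$ has $O_{G,\eta}(Z^\eta)$ integer solutions with $|x|,|y|\leq Z$.
\end{lemma}

\begin{proof}
After scaling, $G$ is a product of linear forms over the integers of a number field, and we may assume that $c$ is an integer of size $Z^{O(1)}$. The value of each factor generates one of $Z^{o(1)}$ ideal divisors of $c$, and all its conjugates are $O(Z)$. By Dirichlet's unit theorem, an ideal has $(\log Z)^{O(1)}$ such generators. The values of two non-proportional factors determine $(x,y)$.
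\end{proof}

Since $F$ is positive on an open cone, Lemma~\ref{lem:divisor} gives the lower bound in
\begin{equation}\label{eq:Vsize}
x^{2/d-\eta}\ll_\eta\cV(x)\ll x^{2/d}.
\end{equation}
The upper bound follows from the asymptotic formula of Stewart and Xiao~\cite{SX}. In the same way, Lemma~\ref{lem:divisor} gives $(\cS+\cS)(x)\gg_\eta x^{2/k-\eta}$.

The last two lemmas are due to Heath-Brown and are needed only in Section~\ref{sec:class}.

\begin{lemma}[Four powers]\label{lem:four}
There are $o(Z^2)$ quadruples in $\cW^4$ with $w_i\ll Z^d$ such that
$$w_1+w_2=w_3+w_4\neq0\quad\mbox{and}\quad\{w_1,w_2\}\neq\{w_3,w_4\}.$$
\end{lemma}

Indeed, by~\cite{HB1} a non-singular surface of degree $d$ in $\mathbb P^3$ has $O(Z^{4/3+16/(9d)+\eta})$ rational points of height at most $Z$ outside its lines. This exponent is less than $2$, and the bound survives summation over common factors. On a diagonal surface, the lines are those on which the four terms cancel in pairs.

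\begin{lemma}[Three powers~\cite{HB2}]\label{lem:three}
Fix integers $k\geq3$ and $c\neq0$. The equation $x^k+y^k-v^k=c$ has $O(Z^{0.91})$ integer solutions with $0\leq x,y,v\leq Z$ and $c\notin\{x^k,y^k,-v^k\}$.
\end{lemma}

\section{Values in short intervals}\label{sec:short}

In this section we prove Theorem~\ref{thm:short}. Let $\kappa>0$ be sufficiently small in terms of $F$, and put
$$M=n^{1/d},\qquad\tau=M^{-4/3-\kappa},\qquad\rho=1-\frac{4/3+\kappa}{d},\qquad L=M^\rho=M\tau^{1/d}.$$
Then $n^\rho=\tau n$. Since $d\geq4$, we have $L\geq M^{2/3-\kappa/4}$. Let
$$\cE=\{z\in\Z^2:n\leq F(z)\leq n+\tau n\}.$$
Call a quantity \emph{negligible} if it is $O(LM^{-3\kappa/4}(\log M)^{O(1)})$. In particular, $M^{2/3-\kappa}$ is negligible. Constants in exponents $O(\kappa)$ depend only on $F$.

\subsubsection*{Proof idea}
The points of $\cE$ lie close to a dilate of the curve $F=1$. Where this curve bends, they are negligible in number. Near a point where the tangent has contact of order $m$, there is room for about $M\tau^{1/m}$ of them. This reaches $L$ only for $m=d$, and contact of order $d$ forces $F$ to be diagonal over $\mathbb R$.

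\subsection{Lattice points near a curved arc}
We need a version of the classical bound that is uniform in the lattice.

\begin{lemma}\label{lem:arc}
Let $\varphi\in C^2[1,2]$ with $\varphi'\ll1$ and $|\varphi''|\asymp1$, and let $0<\xi\leq1$. Let $\Lambda\subset\mathbb R^2$ be a lattice of determinant $D$ whose non-zero vectors have length at least $\mu$. Then the number of points $(s,u)$ in a translate of $\Lambda$ with $1\leq s\leq2$ and $u-\varphi(s)\ll\xi$ is
$$\ll\xi^{-1/2}+\frac{\xi}{D}+\frac{\xi^{1/2}}{\mu}\log(2+1/\mu).$$
\end{lemma}

\begin{proof}
Divide $[1,2]$ into $\lceil\xi^{-1/2}\rceil$ equal intervals with left endpoints $s_i$. The difference $v=(v_1,v_2)$ of two points over the $i$-th interval satisfies
\begin{equation}\label{eq:box}
|v_1|\leq\xi^{1/2},\qquad v_2-\varphi'(s_i)v_1\ll\xi.
\end{equation}
So the number of points over this interval is at most one more than the number of non-zero $v\in\Lambda$ satisfying~(\ref{eq:box}). All such $v$ have $|v|\ll\xi^{1/2}$.

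A given $v\neq0$ satisfies~(\ref{eq:box}) for $O(\xi^{1/2}/|v|)$ indices $i$. This is trivial if $|v|\ll\xi$. Otherwise $|v_1|\gg|v|$, and it follows because the slopes $\varphi'(s_i)$ are spaced $\gg\xi^{1/2}$ apart.

The total is therefore $\ll\xi^{-1/2}+\xi^{1/2}\sum|v|^{-1}$, where the sum is over $v\in\Lambda$ with $\mu\leq|v|\ll\xi^{1/2}$. The lattice has $O(r/\mu+r^2/D)$ non-zero vectors of length at most $r$, and dyadic summation completes the proof.
\end{proof}

\subsection{The curve $F=1$}
After a unimodular change of variables we may assume $F(0,1)\neq0$. The real curve $F=1$ is smooth by Euler's identity. Its unbounded ends are graphs
\begin{equation}\label{eq:end}
y=f(t)=\theta t+c_1t^{1-d}+c_2t^{1-2d}+\cdots\qquad(t\to\pm\infty),
\end{equation}
where $F(1,\theta)=0$ and $c_1\neq0$. We cover the rest of the curve by finitely many overlapping compact arcs. After exchanging the coordinates if necessary, each of these is the graph of an analytic function $f$, and $\partial F/\partial y\neq0$ on it.

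Every point of $\cE$ is $(1+O(\tau))M$ times a point of the curve. So it suffices to fix one of these functions $f$ and study the $(x,y)\in\cE$ with
\begin{equation}\label{eq:near}
y-Mf(t)\ll\tau M(1+|t|)^{1-d},\qquad t=x/M.
\end{equation}

The curve has no non-constant polynomial parametrisation. Indeed, each linear factor of $F$ would be constant along it, and two of these factors are independent. In particular $f''\not\equiv0$.

Where $f''\neq0$, define $g$ locally by $g(f'(t))=f(t)-tf'(t)$. Then $g'(f'(t))=-t$, so
$$R(t):=g^{(5)}(f'(t))=-\Big(\frac1{f''(t)}\frac{\mathrm d}{\mathrm dt}\Big)^4t.$$
This function is meromorphic, also at infinity in the case~(\ref{eq:end}). It is not identically zero, since otherwise $t$ and $f(t)$ would be polynomials in $f'(t)$.

We call the finitely many zeros of $f''$ and of $R$ \emph{special points}. We call $t$ \emph{regular} if $|t|\leq M^{4\kappa}$ and $t$ has distance at least $M^{-2\kappa}$ from every special point.

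\subsection{The regular range}

\begin{lemma}\label{lem:regular}
The number of integer solutions of~$(\ref{eq:near})$ with $t$ regular is negligible.
\end{lemma}

\begin{proof}
Divide the regular range into $O(\log M)$ intervals $J$, dyadically in $1+|t|$ and in the distance to the special points. On each $J$ we have $1+|t|\asymp T$ for some $1\leq T\leq M^{4\kappa}$. Each of $|f''|$ and $|R|$ varies by a bounded factor on $J$, and lies between $M^{-O(\kappa)}$ and $M^{O(\kappa)}$. Also $f',f'''\ll1$ and $f''\ll T^{-2}$.

Apply~(\ref{eq:fejer}) with $H=T/(\tau M)\leq M^{1/3+5\kappa}$. The number of solutions with $t\in J$ is
$$\ll\tau M^2+\max_{1\leq h\leq H}|S_h|,\qquad S_h=\sum_{x/M\in J}e(hMf(x/M)).$$
Here $\tau M^2=M^{2/3-\kappa}$, so it is enough to show that $S_h\ll M^{2/3-2\kappa}$.

\medskip
\underline{Case 1}: $h\leq M^{1/3-4\kappa}$. Part (1) of Lemma~\ref{lem:vdc} gives
$$S_h\ll(hM)^{1/2}+M^{1/2+O(\kappa)}\ll M^{2/3-2\kappa}.$$

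\underline{Case 2}: $M^{1/3-4\kappa}<h\leq H$. Apply part (3) of Lemma~\ref{lem:vdc} with $\lambda_2=M^{-2/3+O(\kappa)}$ and $\lambda_3=M^{-5/3+O(\kappa)}$. The error term is $O(M^{8/15+O(\kappa)})$.

The new sum has length $O(h)$ and phase $hMg(\nu/h)$. The fifth derivative of this phase is $Mh^{-4}R$, which has size $M^{-1/3+O(\kappa)}$. By part (2) of Lemma~\ref{lem:vdc}, the unweighted sum over any subinterval is
$$\ll M^{1/3-1/90+O(\kappa)}+M^{7/24+1/90+O(\kappa)}\ll M^{1/3-1/90+O(\kappa)}.$$
The weight $|hf''/M|^{-1/2}$ has size and total variation $O(M^{1/3+O(\kappa)})$. Partial summation gives $S_h\ll M^{2/3-1/90+O(\kappa)}$, which suffices when $\kappa$ is small.
\end{proof}

\subsection{The ends of the curve}
This subsection is not needed when $F$ is definite.

\begin{lemma}\label{lem:ends}
The number of integer solutions of~$(\ref{eq:near})$ with $|t|>M^{4\kappa}$ is negligible.
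\end{lemma}

\begin{proof}
Here $f$ is given by~(\ref{eq:end}). Consider a range $T\leq\pm t\leq2T$ with $T\geq M^{4\kappa}$. Every solution has $|y-\theta x|\asymp MT^{1-d}$. If $\theta$ is rational, this forces $T\ll M^{1/3}$. If $\theta$ is irrational, Roth's theorem gives $T\leq M^{O(1)}$. So there are $O(\log M)$ ranges to consider.

The map
$$(x,y)\mapsto\Big(\frac{\pm x}{TM},\ \frac{T^{d-1}(y-\theta x)}{M}\Big)$$
takes $\Z^2$ to a lattice of determinant $D=T^{d-2}M^{-2}$. It takes the solutions to within $O(\tau)$ of the graph of a function $\varphi$ on $[1,2]$ with $|\varphi'|\asymp|\varphi''|\asymp1$.

\medskip
\underline{Case 1}: $\theta$ is rational and $T>M^{1/6}$. Then $y-\theta x$ takes $O(M^{1/2})$ values. Since $|\varphi'|\asymp1$, each of them confines $x$ to an interval of length $O(\tau TM)=O(1)$. There are $O(M^{1/2})$ solutions.

\medskip
\underline{Case 2}: $\theta$ is irrational or $T\leq M^{1/6}$. We claim that the image of any non-zero $(q,a)\in\Z^2$ has length $r\gg M^{-7/6}$. This is clear if $q=0$ or $T\leq M^{1/6}$. Otherwise $\theta$ is irrational, and Liouville's inequality gives
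$$rMT^{1-d}\geq|a-\theta q|\gg|q|^{1-d}\geq(rTM)^{1-d},$$
so $r\gg1/M$. Now apply Lemma~\ref{lem:arc} with $\xi=M^{-4/3+3\kappa}\geq\tau$. Since $T^{d-2}\geq M^{8\kappa}$, the number of solutions is
$$\ll M^{2/3-3\kappa/2}+M^{2/3-5\kappa}+M^{1/2+3\kappa/2}\log M,$$
which is negligible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:short}}
It remains to treat $|t-t_0|<M^{-2\kappa}$ for a special point $t_0$. Put $z_0=(t_0,f(t_0))$ and $v=(1,f'(t_0))$. Let $m$ be the order of vanishing of
$$f(t_0+s)-f(t_0)-sf'(t_0)$$
at $s=0$. This is also the order of vanishing of the non-zero polynomial $F(z_0+sv)-1$, so $2\leq m\leq d$. Set $r_m=\tau^{1/m}$.

\medskip
\underline{Step 1}: Dyadic ranges. Consider $r\leq\pm(t-t_0)\leq2r$, where $r_m\leq r\leq M^{-2\kappa}$. Use the coordinates
$$\frac{\pm(x-Mt_0)}{rM},\qquad\frac{y-Mf(t_0)-f'(t_0)(x-Mt_0)}{r^mM}.$$
Then Lemma~\ref{lem:arc} applies with $\xi=\tau r^{-m}$, $D=r^{-m-1}M^{-2}$ and $\mu=1/(rM)$. The number of solutions is
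\begin{equation}\label{eq:dyadic}
\ll r^{m/2}\tau^{-1/2}+r\tau M^2+Mr_m(r_m/r)^{m/2-1}\log M.
\end{equation}
The first two terms are $O(M^{2/3-3\kappa/2})$.

\medskip
\underline{Step 2}: The case $m<d$. The central range $|t-t_0|\leq r_m$ contains $O(Mr_m)$ solutions, because each $x$ allows at most one $y$. Moreover
$$Mr_m\leq L\tau^{1/(d(d-1))}\leq LM^{-1/d^2}.$$
Together with~(\ref{eq:dyadic}), this shows that the contribution of $t_0$ is negligible.

\medskip
\underline{Step 3}: The case $m=d$. Now $Mr_d=L$. Put $K=M^{1/(4d)}$. By~(\ref{eq:dyadic}), the range $|t-t_0|\geq Kr_d$ contributes a negligible amount. The remaining solutions satisfy
\begin{equation}\label{eq:strip}
|x-Mt_0|\leq KL,\qquad y-Mf(t_0)-f'(t_0)(x-Mt_0)\ll K^d\tau M\leq M^{-1/12}.
\end{equation}
Since $m=d$, we have $F(z_0+sv)=1+F(v)s^d$. By homogeneity,
$$F(s_1z_0+s_2v)=s_1^d+F(v)s_2^d.$$
The vectors $z_0$ and $v$ are independent by Euler's identity, and $F(v)\neq0$ because the discriminant is non-zero. Regard $s_1,s_2$ as linear forms in $x,y$. The Hessian of $F$ is a non-zero multiple of $(s_1s_2)^{d-2}$, so $s_1s_2$ is proportional to a rational quadratic form. Also $s_1$ is proportional to $y-f'(t_0)x$. Hence $f'(t_0)$ is rational or a quadratic irrational.

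If $f'(t_0)$ is a quadratic irrational, Liouville's inequality shows that the $x$-coordinates of distinct solutions of~(\ref{eq:strip}) differ by $\gg M^{1/12}$. There are then $\ll1+KLM^{-1/12}\ll LM^{-1/48}$ solutions, which is negligible.

If $f'(t_0)$ is rational, then both $s_i$ are proportional to rational forms. So $F=\alpha\ell_1^d+\beta\ell_2^d$ is diagonalisable, with $\ell_1$ proportional to $s_1$. By~(\ref{eq:strip}), the integer $\ell_1(x,y)$ has the same value $u\ll M$ at all remaining solutions. Their values under $F$ lie in $\cW+\alpha u^d$.

\medskip
There are $O(1)$ functions $f$ and special points $t_0$. With Lemmas~\ref{lem:regular} and~\ref{lem:ends}, this proves Theorem~\ref{thm:short} with $\delta=\kappa/2$. \qed

\section{The structure of the summands}\label{sec:inverse}

In this section we prove Theorem~\ref{thm:inverse}. One element of $\cB$ of the right size controls an initial segment of $\cA$, and vice versa. The difficulty is that either set might have long gaps. We first exclude this by passing from large scales to small ones. We then pass the polynomial structure from small scales to large ones.

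\subsection{Useful notation}
With $\rho,\delta$ as in Theorem~\ref{thm:short}, put
$$\lambda=1/\rho,\qquad\gamma=\delta/2,\qquad I(y)=[y^\lambda,y^{\lambda+\gamma}],\qquad\Omega=[\lambda+\gamma/3,\lambda+2\gamma/3].$$
We take $\varepsilon$ sufficiently small in terms of $\lambda$ and $\gamma$. As $\Omega$ is an interval of positive length in $(1,\infty)$, every large real number is a product of an even number of its elements, and also of an odd number.

Let $\cA,\cB$ satisfy the hypotheses of Theorem~\ref{thm:inverse}. Both are bounded below, since their sum is. So~(\ref{eq:growth}) gives
\begin{equation}\label{eq:product}
\cA(y)\cB(y)\gg y^{(2-\varepsilon)/d}.
\end{equation}
Every statement in this section also holds with $\cA$ and $\cB$ exchanged.

\subsection{Bounds on the individual sets}

\begin{lemma}\label{lem:window}
Let $y$ be large and $b\in\cB\cap I(y)$. Then all but at most $y^{(1-\gamma)/d}$ elements of $\cA\cap[0,y]$ lie in $O(1)$ translates $\cW+w_i-b$, where $w_i\in\cW$ and $w_i\ll b$. Moreover,
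$$\cA(y)\ll y^{1/d}\quad\mbox{and}\quad\cB(y)\gg y^{(1-\varepsilon)/d}.$$
\end{lemma}

\begin{proof}
We have $b+(\cA\cap[0,y])\subseteq\cV\cap[b,b+b^\rho]$ and $(\lambda+\gamma)(\rho-\delta)\leq1-\gamma$. The first claim follows from Theorem~\ref{thm:short}. An interval of length $y$ contains $O(y^{1/d})$ elements of $\cW$, which gives the bound for $\cA(y)$. The bound for $\cB(y)$ then follows from~(\ref{eq:product}).
\end{proof}

\begin{lemma}\label{lem:scales}
For all large $y$, both $\cA$ and $\cB$ meet $I(y)$, and
\begin{equation}\label{eq:sizes}
y^{(1-\varepsilon)/d}\ll\cA(y),\cB(y)\ll y^{1/d}.
\end{equation}
\end{lemma}

\begin{proof}
Call $x$ \emph{good} if both $\cA$ and $\cB$ meet $[x,x^{1+4\varepsilon}]$.

\medskip
\underline{Step 1}: There are arbitrarily large good numbers. By~(\ref{eq:growth}) and~(\ref{eq:Vsize}), the set $\cA+\cB$ meets $[x^{1-\varepsilon},x]$ for all large $x$. Hence $\cA\cup\cB$ meets $[\frac12x^{1-\varepsilon},x+O(1)]$. So large consecutive elements $c<c'$ of $\cA\cup\cB$ satisfy $c'\leq c^{1+2\varepsilon}$.

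Both sets are infinite. There are therefore arbitrarily large $a\in\cA$ and $b\in\cB$ which are equal or consecutive in $\cA\cup\cB$. Then $\min\{a,b\}$ is good.

\medskip
\underline{Step 2}: There is $y_0$ such that, if $y\geq y_0$ and $y^\omega$ is good for some $\omega\in\Omega$, then $y$ is good. Put $y'=y^{1+4\varepsilon}$. For small $\varepsilon$ we have
$$[y^\omega,y^{\omega(1+4\varepsilon)}]\subseteq I(y)\cap I(y').$$
Both sets meet this interval, so Lemma~\ref{lem:window} gives~(\ref{eq:sizes}) at $y$ and at $y'$. Since $(1+4\varepsilon)(1-\varepsilon)>1$, we get $\cA(y')>\cA(y)$ and $\cB(y')>\cB(y)$ for large $y$. Thus $y$ is good.

\medskip
\underline{Step 3}: Let $y\geq y_0$. By Step 1, we can choose a good $x$ so large that $\log x/\log y$ is a product of elements of $\Omega$. Repeated use of Step 2 shows that $y$ is good.

In particular $y^\lambda$ is good for all large $y$, so both sets meet $I(y)$. Lemma~\ref{lem:window} now gives~(\ref{eq:sizes}).
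\end{proof}

\subsection{Proof of Theorem~\ref{thm:inverse}}
Say that $t\in\Q$ is \emph{heavy for $\cA$ at $y$} if
$$|t|\leq y^{\lambda+1}\quad\mbox{and}\quad|\cA\cap[0,y]\cap(\cW+t)|\geq y^{(1-\gamma/2)/d}.$$
We may assume $\varepsilon<\gamma/2$. Lemmas~\ref{lem:window} and~\ref{lem:scales} then show that such a $t$ exists for every large $y$. In particular $\cW\neq\emptyset$, so $F$ is diagonalisable.

\medskip
\underline{Step 1}: If $y$ is large and $t$ is heavy for $\cA$ at $y$, then
\begin{equation}\label{eq:rigid}
\cB\cap I(y)\subseteq\cW-t.
\end{equation}
Let $b\in\cB\cap I(y)$. By Lemma~\ref{lem:window}, there is an $i$ such that $\cW+t$ and $\cW+w_i-b$ have $\gg y^{(1-\gamma/2)/d}$ common elements in $[0,y]$. These give integer solutions, of size $y^{O(1)}$, to the equations
$$\sigma u^d-\sigma'v^d=w_i-b-t\qquad(\sigma,\sigma'\in\{\alpha,\beta\}).$$
By Lemma~\ref{lem:divisor}, the right side must be zero. So $b=w_i-t\in\cW-t$.

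\medskip
\underline{Step 2}: Under the same assumption, $-t$ is heavy for $\cB$ at $x=y^\omega$ for every $\omega\in\Omega$. Indeed, $[x^{1-4\varepsilon},x]\subseteq I(y)$ for small $\varepsilon$. By~(\ref{eq:sizes}), this interval contains $\gg x^{(1-\varepsilon)/d}$ elements of $\cB$. By~(\ref{eq:rigid}), all of them lie in $\cW-t$.

\medskip
\underline{Step 3}: Fix one large $y_1$ and a $t$ that is heavy for $\cA$ at $y_1$. Apply Step 2 repeatedly, exchanging the two sets each time. By the remark on products of elements of $\Omega$, the same $t$ is heavy for $\cA$ at every large $y$, and $-t$ is heavy for $\cB$ at every large $y$. Step 1 now shows that all large elements of $\cB$ lie in $\cW-t$, and all large elements of $\cA$ lie in $\cW+t$. \qed

\subsection{Decomposition into three sets}

\begin{cor}
There are no infinite sets $\cA_1,\cA_2,\cA_3\subseteq\Z$ with $\cA_1+\cA_2+\cA_3\sim\cV$.
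\end{cor}

\begin{proof}
Condition~(\ref{eq:growth}) holds by~(\ref{eq:Vsize}). Lemma~\ref{lem:scales}, applied to $\cA_1$ and $\cA_2+\cA_3$, gives $\cA_1(y)\gg y^{(1-\varepsilon)/d}$. Fix distinct $a,a'\in\cA_2$. Theorem~\ref{thm:inverse}, applied to $\cA_1+\cA_2$ and $\cA_3$, places all large elements of $\cA_1$ in both $\cW+t-a$ and $\cW+t-a'$. This contradicts Lemma~\ref{lem:divisor}.
\end{proof}

\section{Classification of the decompositions}\label{sec:class}

\subsection{Binary forms}
We begin with the second assertion of Theorem~\ref{thm:forms}.

\begin{lemma}\label{lem:finite}
If $F$ is irreducible or positive definite, and $\cA+\cB\sim\cV$ with $|\cA|\geq2$, then $\cA$ is infinite.
\end{lemma}

\begin{proof}
Suppose that $\cA$ is finite. For every large $n\in\cV$ there is then a non-zero $h\in\cA-\cA$ with $n+h\in\cV$.

Some element of the Galois group of $F(x,1)$ fixes no root. This follows from Jordan's theorem if $F$ is irreducible, and complex conjugation is such an element if $F$ is definite. By Chebotarev's theorem, there are infinitely many primes $p$ for which $p\mid F(z)$ implies $z\in p\Z^2$, and hence $p^2\mid F(z)$.

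For each non-zero $h\in\cA-\cA$, choose a different large prime $p_h$ of this kind. The curve $F(x,y)+hw^d=0$ is smooth modulo $p_h$, so it has a point by Weil's bound. This point has $w\neq0$. Thus $F(z)+h\equiv0\bmod p_h$ is soluble. By Euler's identity, $\nabla F(z)\not\equiv0\bmod p_h$ at a solution, so we can lift it to a class modulo $p_h^2$ on which $p_h^2\nmid F(z)+h$.

The Chinese Remainder Theorem gives points $z$ in all these classes with $F(z)$ positive and arbitrarily large. For such $z$, no $F(z)+h$ lies in $\cV$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
The forms listed in the theorem clearly have a decomposition. Conversely, let $\cA+\cB\sim\cV$ with both sets infinite. By~(\ref{eq:Vsize}) and Theorem~\ref{thm:inverse}, we have $F=\alpha\ell_1^d+\beta\ell_2^d$. After translating $\cA$ and $\cB$ by opposite rational numbers, we may assume that $\cA\setminus\cW$ and $\cB\setminus\cW$ are finite. We call $\alpha\ell_1(z)^d$ and $\beta\ell_2(z)^d$ the \emph{terms} of $z$.

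\medskip
\underline{Step 1}: For all but $o(Z^2)$ of the $z\in\Z^2$ with $|z|\leq Z$ and $F(z)>0$, one term of $z$ lies in $\cA$ and the other in $\cB$.

Apart from finitely many values, we can write $F(z)=a+b$ with $a\in\cA$, $b\in\cB$ and $a,b\ll Z^d$. The sums with $a\notin\cW$ or $b\notin\cW$ account for $O(Z)$ values. By Lemma~\ref{lem:divisor}, all these exceptional values come from $O(Z^{1+\eta})$ points $z$. For the other points the claim follows from Lemma~\ref{lem:four}.

\medskip
\underline{Step 2}: The degree $d$ is even and $\alpha,\beta>0$.

Since $\cA$ and $\cB$ are bounded below, Step 1 shows that there is no open cone on which $F$ is positive and one term is negative. One of the terms, say $\alpha\ell_1^d$, is positive somewhere. Near a point with $\alpha\ell_1^d>0$ and $\ell_2=0$, the form $F$ is positive and $\ell_2$ takes both signs. So $d$ is even and $\beta>0$, and then also $\alpha>0$.

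In particular $F$ is definite, so $F(z)\ll Z^d$ implies $|z|\ll Z$. Lemma~\ref{lem:four} therefore gives a converse to Step 1: all but $o(Z^2)$ of the pairs $(a,b)\in\cA\times\cB$ with $a,b\ll Z^d$ consist of the two terms of some $z\in\Z^2$.

\medskip
\underline{Step 3}: The forms $\ell_1,\ell_2$ have determinant $\pm1$.

Suppose that a prime $p$ divides the determinant. Then $\ell_1$ and $\ell_2$ are non-zero and proportional modulo $p$, so $p\mid\ell_1(z)$ if and only if $p\mid\ell_2(z)$. We may assume $v_p(\alpha)\leq v_p(\beta)$. Put
$$\cW_0=\{w\in\cW:v_p(w)=v_p(\alpha)\},\qquad\cW_1=\{w\in\cW:v_p(w)>v_p(\beta)\}.$$
If $p\nmid\ell_1(z)$, then neither term of $z$ lies in $\cW_1$. If $p\mid\ell_1(z)$, then neither lies in $\cW_0$. So no $z$ has one term in each of these sets.

Apply Step 1 to the points with $p\nmid\ell_1(z)$. A given number is a term of only $O(Z)$ points with $|z|\leq Z$. Hence one of the two sets, say $\cA$, contains $\gg Z$ elements of $\cW_0$ of size $O(Z^d)$.

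Next fix $j$ so large that both terms of every $z\in p^j\Z^2$ lie in $\cW_1$. Step 1, applied to these points, shows that $\cB$ contains $\gg Z$ elements of $\cW_1$ of size $O(Z^d)$. We obtain $\gg Z^2$ pairs $(a,b)$ which are not the terms of any $z$. This contradicts Step 2.

\medskip
Thus $F$ is equivalent to $\alpha x^d+\beta y^d$. The numbers $\alpha$ and $\beta$ are values of $F$, so they are integers. Lemma~\ref{lem:finite} completes the proof.
\end{proof}

\subsection{Sums of two powers}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Suppose $\cA+\cB\sim\cS+\cS$. For each fixed integer $c\notin\cS$, Lemma~\ref{lem:three} gives
\begin{equation}\label{eq:shift}
\#\{0\leq v\leq Z:v^k+c\in\cS+\cS\}\ll_c Z^{0.91}.
\end{equation}

\underline{Step 1}: Both sets are infinite. Suppose that $\cA$ is finite. Choose $u$ so large that $u^k+h\notin\cS$ for all non-zero $h\in\cA-\cA$. For every large $v$ we have $v^k+u^k\in\cA+\cB$, and hence $v^k+u^k+h\in\cS+\cS$ for one of these $h$. This contradicts~(\ref{eq:shift}). The same argument applies to $\cB$.

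\medskip
\underline{Step 2}: After a translation, $\cA,\cB\subseteq\cS$. Apply Theorem~\ref{thm:inverse} with $F=x^k+y^k$. Here $\cW\subseteq\Z$, so $t$ is an integer, and we may assume $t=0$. Since $\cA$ and $\cB$ are bounded below, all but finitely many of their elements lie in $\cS$.

It follows that $\cA(x)\ll x^{1/k}$, and so $\cB(x)\gg_\eta x^{1/k-\eta}$. For any $c\in\cA$, the left side of~(\ref{eq:shift}) is therefore $Z^{1-o(1)}$. This forces $c\in\cS$. Hence $\cA\subseteq\cS$, and likewise $\cB\subseteq\cS$.

\medskip
\underline{Step 3}: The missing powers. Put $E_1=\cS\setminus\cA$ and $E_2=\cS\setminus\cB$. By the theorem of Darmon and Merel~\cite{DM}, the only solutions of $x^k+y^k=2u^k$ in non-negative integers have $x=y=u$. So $2u^k\in\cA+\cB$ implies $u^k\in\cA\cap\cB$. Thus $E_1$ and $E_2$ are finite, and they are empty if $\cA+\cB=\cS+\cS$. This proves (1), since its converse is trivial.

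Suppose $u^k\in E_1\cap E_2$. Then for every large $v$ we have $u^k+v^k=x^k+y^k$ with non-negative $x,y\neq u$. This contradicts Lemma~\ref{lem:three} if $u>0$, and Fermat's Last Theorem~\cite{W} if $u=0$. So $E_1\cap E_2=\emptyset$.

Conversely, let $E_1,E_2\subseteq\cS$ be finite and disjoint. A sum of two elements of $\cS$ lies in $(\cS\setminus E_1)+(\cS\setminus E_2)$ unless both elements lie in $E_1$ or both lie in $E_2$. This leaves finitely many exceptions, which proves (2).
\end{proof}

\end{document}
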